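\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{thm-restate}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\problem}[1]{\textsf{#1}}
\newcommand{\eps}{\varepsilon}

\title{Edge-Disjoint Paths Can Be Solved in Time $2^{o(n^2)}$,\\ but Not Much Faster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Edge-Disjoint Paths problem asks to connect given pairs of nodes by paths that share no edges. When the number of pairs is unrestricted, dynamic programming solves it in time $2^{O(n^2)}$ on simple graphs with $n$~nodes. Is a quadratic exponent necessary? We show that it is not: there is a deterministic algorithm with running time $2^{O(n^2/\log^{c} n)}$, for a constant $c>0$, for both directed and undirected graphs. We also show that an algorithm with running time $2^{n^{2-\eps}}$ would refute the Satisfiability Hypothesis. The algorithm rests on a structural theorem: in a solution of minimum total length, paths longer than~$L$ contain only $O(n^2/L^{1/12})$ edges.
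\end{abstract}

\section{Overview of New Results}

The Exponential Time Hypothesis (ETH)~\cite{ip01} was refuted in October 2026~\cite{anthropic,openai}. Subexponential algorithms soon followed for \problem{Directed Hamiltonicity}~\cite{elsx,kkn} and for \problem{Set Cover} with sets of bounded size~\cite{cmz,kkn}. Lower bounds can still be based on the weaker Satisfiability Hypothesis~\cite{sh90,brunner}, which says that \problem{$3$-SAT} on $N$~clauses requires time $2^{N^{1-o(1)}}$. The complexity of many classical problems now has to be determined anew.

An instance of \problem{Edge-Disjoint Paths} consists of a simple graph, directed or undirected, with $n$~nodes and $m$~edges, and a list of pairs $(s_1,t_1),\dotsc,(s_k,t_k)$. The goal is to connect every $s_i$ to~$t_i$ by pairwise edge-disjoint paths. A folklore dynamic program over sets of edges does this in time $2^m n^{O(1)}$, which is $2^{\Theta(n^2)}$ for dense graphs. We are not aware of any earlier algorithm with running time $2^{o(n^2)}$. We give one. It also solves the maximization version. (The condition $k\le n^2$ below is no restriction for the decision version, as every pair needs an edge.)

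\begin{restatable}{theorem}{upperbound}
\label{thm:upper}
Given a simple directed or undirected graph with $n$~nodes and $k\le n^2$ pairs, one can compute the maximum number of pairs that can be connected by edge-disjoint paths in deterministic time
\[2^{O\left(n^2\log\log n/(\log n)^{1/52}\right)}\,.\]
\end{restatable}

The power $n^2$ in this bound is likely to be optimal.

\begin{restatable}{theorem}{lowerbound}
\label{thm:lower}
There is a polynomial-time reduction from \problem{$3$-SAT} with $N$~clauses to \problem{Edge-Disjoint Paths} on simple graphs with $\sqrt N\cdot 2^{O(\sqrt{\log N})}$ nodes. The graphs can be taken to be directed acyclic, or undirected. Hence, under the Satisfiability Hypothesis, neither version can be solved in time $2^{O(n^{2-\eps})}$ for any $\eps>0$.
\end{restatable}

The main obstacle to Theorem~\ref{thm:upper} is long paths. If all paths have bounded length, the problem is an instance of \problem{Set Packing} with bounded sets, and the recent algorithms apply. One could cut long paths into pieces of length~$L$ and guess their endpoints. This costs about $(n^2/L)\log n$ bits, so it needs $L\gg\log n$, whereas the reduction to the new counting algorithms needs $L\ll\sqrt{\log n}$. We avoid this conflict by showing that long paths are almost never needed.

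\begin{restatable}{theorem}{shortpaths}
\label{thm:short}
Let $0<\eps\le1$ and $L\ge 2^{42}\eps^{-12}$. Consider edge-disjoint paths of minimum total length connecting given pairs in a simple directed or undirected graph with $n$~nodes. Then the paths with more than $L$~edges contain fewer than $\eps n^2$ edges in total.
\end{restatable}

\subsection{Known Algorithms and Lower Bounds}

\problem{Edge-Disjoint Paths} is NP-complete~\cite{eis76}. For a fixed number of pairs, it is solvable in polynomial time on undirected graphs~\cite{rs95}, whereas on directed graphs it is hard already for two pairs~\cite{fhw80}. Whether dense graphs force a quadratic exponent has been studied for other problems on edges, such as \problem{List Edge Coloring}~\cite{ks18} and \problem{Rainbow Coloring}~\cite{kls18}.

Our algorithm uses one recent result as a black box: the subexponential counting algorithm of~\cite{anthropic,openai}, in the form given by Gaspers~\cite{gaspers}. Before calling it, we tabulate the solutions of small subinstances and use the table to discard most candidate paths. This is the sparsification idea of~\cite{cmz,elsx,kkn}. We include a short proof of the version that we need, in which the length of the paths grows with~$n$.

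The lower bound combines several classical tools: gadgets in the style of Even, Itai, and Shamir~\cite{eis76}, Bene\v{s} networks~\cite{benes}, the convexity argument of Behrend~\cite{behrend} as used for graph packings by Ruzsa and Szemer\'edi~\cite{rs78}, and Vygen's passage from acyclic to undirected instances~\cite{vygen}.

\subsection{Shortening Paths}

Two known facts are related to Theorem~\ref{thm:short}. First, in a simple graph only few pairs at a large \emph{distance} can be connected simultaneously~\cite{vv04,hl06}. This says nothing about paths that are long because of congestion. Second, a \emph{fractional} multicommodity flow can be shortened at the cost of some extra congestion~\cite{ks06}. For an exact algorithm, the paths must stay integral and disjoint, and no pair may be dropped. The first step of our proof adapts arguments of Huang et al.~\cite{hmssy} and of Fox, Keevash, and Sudakov~\cite{fks} on feedback arc sets.

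Theorem~\ref{thm:short} is useful only for dense graphs. We do not obtain running time $2^{o(m)}$ for graphs of every density, and we leave this question open.

\section{General Setting}

\subsection{Graphs and Routings}

Logarithms are binary. A simple directed graph has no loops and no parallel arcs, but it may contain both $uv$ and~$vu$. Thus $m\le n^2$ in all cases. Pairs may repeat, and we assume that $s_i\ne t_i$. A \emph{routing} of a set~$I$ of pairs is a family $(P_i)_{i\in I}$ of edge-disjoint paths, where $P_i$ leads from~$s_i$ to~$t_i$.

Whether $I$ has a routing inside a given edge set~$F$ can be decided in time $2^{|F|}(n+|I|)^{O(1)}$. To do this, build the paths one after another, edge by edge, and remember only the current pair, the current node, and the set of used edges.

\subsection{Constraint Satisfaction}

An instance of constraint satisfaction has variables with arbitrary finite domains, and constraints given by truth tables. The \emph{width} of a constraint is the sum of the logarithms of the domain sizes of its variables. The \emph{total width} is the sum of the widths of all constraints.

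\begin{theorem}[{\cite[Theorem~27 and Remark~3]{gaspers}}]
\label{thm:csp}
Let $W\ge B\ge1$. The satisfying assignments of an instance with total width at most~$W$, in which every constraint has width at most~$B$, can be counted deterministically in time
$2^{O(W/\sqrt{\log(2+W/B)})}$ times a polynomial in the size of the instance.
\end{theorem}

The result in~\cite{gaspers} holds over any commutative ring. The statement above is its special case for $0/1$-valued constraints over the integers modulo a power of two exceeding~$2^W$.

\subsection{Hardness Hypothesis}

\begin{description}
\item[Satisfiability Hypothesis~\cite{sh90,brunner}:] for every $\eps>0$, \problem{$3$-SAT} on formulas with $N$~clauses cannot be solved in time $2^{O(N^{1-\eps})}$.
\end{description}

\section{A Subquadratic Exponent for Edge-Disjoint Paths}

This section proves Theorems~\ref{thm:short} and~\ref{thm:upper}. The plan is as follows. If long paths use many edges, then their union contains a dense expander. Inside it, all these paths can be shortened at once, using only edges that they themselves give up. So in a shortest solution the long paths use few edges, and we can afford to guess this set of edges. For almost every other pair, a table of solutions to small subinstances narrows the choice down to a short list of paths. Choosing from these lists is a constraint satisfaction problem of small total width.

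\subsection{Long Paths Use Few Edges}

\shortpaths*

\begin{proof}
Let $\mathcal P$ consist of the paths with more than $L$~edges, and let $U$ be their union. If the graph is undirected, orient each path from its source to its sink. In both cases, $U$ is a simple directed graph. Assume that $U$ has at least $\eps n^2$ arcs. We will connect the pairs of~$\mathcal P$ inside~$U$ using fewer arcs, which contradicts minimality.

Let $\delta=\eps^2/16$ and $\alpha=\delta^2/8=2^{-11}\eps^4$. Then $L\ge512/\alpha^3$. Since a path has fewer than $n$~arcs, $n>L$. Writing $\kappa=|\mathcal P|$, we get
\begin{equation}\label{eq:params}
\kappa<\frac{n^2}{L}\le\frac{\alpha^3n^2}{512}\qquad\text{and}\qquad\alpha n\ge8\,.
\end{equation}

\paragraph{Step 1: finding a dense expander.}
We claim that there is a set~$A$ of at least $\delta n$ nodes such that, for every $S\subseteq A$, at least $\delta|S||A\setminus S|$ arcs of~$U$ lead from~$S$ to $A\setminus S$.

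Suppose not, and order the nodes recursively, starting with the set of all nodes. A set of fewer than $\delta n$ nodes is ordered arbitrarily. A set~$A$ of at least $\delta n$ nodes has a subset~$S$ violating the condition; put $A\setminus S$ before~$S$ and recurse on both parts. Any two nodes are separated at most once, so at most $\delta n^2/2$ arcs go backwards across the splits. At most $\delta n^2/2$ more go backwards inside the final parts.

Let the \emph{span} of an arc be the distance between its ends in this order. There are at least $(\eps-\delta)n^2\ge3\eps n^2/4$ forward arcs, and at most $\eps n^2/4$ of them have span at most $\eps n/4$. Hence the forward arcs have total span greater than $\eps^2n^3/8=2\delta n^3$. On the other hand, along a single path the forward spans exceed the backward spans by less than~$n$ in total. So the forward arcs have total span less than $\kappa n+\delta n^3<2\delta n^3$. This contradiction proves the claim.

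Applying the claim to~$S$ and to its complement, we see that for $S\subseteq A$ with $|S|\le|A|/2$,
\begin{equation}\label{eq:expA}
\text{at least $4\alpha n|S|$ arcs of $U$ go between $S$ and $A\setminus S$ in each direction.}
\end{equation}

\paragraph{Step 2: discarding the ends of the paths.}
Let $t=\lceil4/\alpha\rceil\le5/\alpha$ and let $X\subseteq A$. Consider an arc of a path $P\in\mathcal P$ with both ends in~$X$. Call it \emph{inner} for~$X$ if $P$ has at least $t$~nodes of~$X$ strictly before its tail and at least $t$~nodes of~$X$ strictly after its head. Otherwise, call it \emph{outer}. Start with $X=A$. While some node of~$X$ is incident to more than $\alpha n$ arcs that are outer for the current set~$X$, delete this node from~$X$.

We claim that fewer than $\alpha n/4$ nodes are deleted. Otherwise, stop after $b=\lceil\alpha n/4\rceil$ deletions, and let $X'$ be the set at this moment. A deleted node~$v$ had more than $\alpha n$ outer arcs when it was deleted. At most $2b\le3\alpha n/4$ of them join~$v$ to other deleted nodes, so more than $\alpha n/4$ join it to~$X'$. In total, this gives at least $\alpha^2n^2/16$ distinct arcs.

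Take one of these arcs, lying on a path~$P$, and let $w$ be its end in~$X'$. The arc was outer for a superset of~$X'$, and its other end is not in~$X'$. Hence $w$ is among the first~$t$ or the last~$t$ nodes of~$X'$ on~$P$. So every path contains at most $4t$ such arcs. By~\eqref{eq:params}, there are at most $4t\kappa<20\alpha^2n^2/512$ of them, a contradiction.

Let $X$ be the final set, and let $D$ be the graph on~$X$ formed by the inner arcs. Passing from~$A$ to~$D$, a node loses at most $\alpha n/4+\alpha n$ arcs in each direction. By~\eqref{eq:expA}, for $S\subseteq X$ with $|S|\le|X|/2$,
\begin{equation}\label{eq:expD}
\text{at least $2\alpha n|S|$ arcs of $D$ go between $S$ and $X\setminus S$ in each direction.}
\end{equation}
Also, $|X|\ge\delta n-\alpha n/4\ge\alpha n$. Applying~\eqref{eq:expD} to single nodes shows that $D$ has at least $2\alpha^2n^2$ arcs.

\paragraph{Step 3: choosing where to cut.}
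Let $\mathcal P'$ be the set of paths that contain an inner arc. For each $P\in\mathcal P'$, we choose a node~$u_P$ among the first $t$~nodes of~$X$ on~$P$, so that no node is chosen more than $\lceil n/t\rceil$ times. This is possible by Hall's theorem. Indeed, a node is a candidate for at most $n$~paths, since they leave it by distinct arcs. Thus any $j$~paths have at least $jt/n$ candidates together. In the same way, choose~$w_P$ among the last $t$~nodes of~$X$ on~$P$.

Remove from each $P\in\mathcal P'$ the part between~$u_P$ and~$w_P$. This part contains all inner arcs of~$P$. So all arcs of~$D$ are now free.

\paragraph{Step 4: reconnecting.}
We connect~$u_P$ to~$w_P$, for one $P\in\mathcal P'$ after another, by arc-disjoint paths in~$D$ with at most $2/\alpha$ arcs each. Call a node \emph{busy} if it is an internal node of at least $\alpha n/4$ of the new paths built so far. We never use a busy node as an internal node. By~\eqref{eq:params}, the number of busy nodes is always at most
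\[\frac{2\kappa/\alpha}{\alpha n/4}\le\frac{\alpha n}{4}\,.\]
The new paths use at most $(\alpha n/4+1)+\lceil n/t\rceil\le3\alpha n/4$ arcs out of any node, and the same bound holds for arcs into it.

Let $S\subseteq X$ be nonempty with $|S|\le|X|/2$. By~\eqref{eq:expD}, at least $\alpha n|S|$ unused arcs of~$D$ lead from~$S$ to non-busy nodes outside~$S$. A node receives at most $|S|$ of them, so they reach at least $\alpha n$ nodes. Therefore, breadth-first search from~$u_P$, along unused arcs and into non-busy nodes, reaches more than $|X|/2$ nodes within $\lceil1/(2\alpha)\rceil\le1/\alpha$ steps. The same holds for the backward search from~$w_P$. The two searches meet, which gives the required path.

We now have arc-disjoint walks in~$U$ for all pairs of~$\mathcal P$, and each walk contains a path with the same ends. We removed at least $2\alpha^2n^2$ arcs and added at most $2\kappa/\alpha<2\alpha^2n^2$. So the total length has decreased.
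\end{proof}

\subsection{Short Lists of Short Paths}

For the rest of this section, we assume that $n$ exceeds a sufficiently large constant, and set
\begin{gather*}
\eps=(\log n)^{-1/52},\qquad L=\lceil2^{42}\eps^{-12}\rceil,\qquad r=\lceil n^2/\log^2n\rceil,\\
\Lambda=L\log(e\log^2n),\qquad R=2^{\lceil\Lambda L/\eps\rceil}.
\end{gather*}
Note that $rL\le\eps n^2$ and $\log R=O((\log n)^{25/52}\log\log n)$.

Fix a linear order on all paths. Routings of the same set of pairs are compared lexicographically, going through the pairs by increasing index.

\begin{definition}
A path is \emph{short} if it has at most $L$~edges, and a routing is short if all its paths are. A short routing of~$I$ is \emph{canonical} if it is the smallest among the short routings of~$I$ that use exactly the same set of edges.
\end{definition}

A canonical routing of~$I$ is determined by its set of edges. So if $|I|=r$, the number of canonical routings of~$I$ is at most
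\begin{equation}\label{eq:count}
\sum_{j\le rL}\binom{n^2}{j}\le\left(\frac{en^2}{rL}\right)^{rL}\le2^{r\Lambda}\,.
\end{equation}

For the analysis, fix a largest set of pairs that has a routing. Among its routings of minimum total length, let $P^*$ be the smallest one. Let $T$ be the set of pairs~$i$ for which $P^*_i$ is short. For every $I\subseteq T$, the restriction of~$P^*$ to~$I$ is canonical. Otherwise, replacing it by a smaller routing with the same edges would keep the total length and make~$P^*$ smaller.

A \emph{list assignment} gives every pair~$i$ a list of at most $R$ short paths from~$s_i$ to~$t_i$.

\begin{lemma}\label{lem:lists}
In time $2^{O(n^2L/\log n)}$, one can construct a family of list assignments with the following property. For one of them, $P^*_i$ is on the list of~$i$ for all but at most $r+\eps n^2/L$ pairs $i\in T$.
\end{lemma}

\begin{proof}
The assignment with all lists empty takes care of the case $|T|<r$, so assume that $|T|\ge r$.

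A \emph{hint} is a set~$H$ of $r-1$ pairs together with short paths for some of them. It defines a list assignment as follows. Pairs in~$H$ get empty lists. For $i\notin H$, tabulate all canonical routings of $H\cup\{i\}$ that agree with the paths of the hint. The list of~$i$ consists of the paths that occur as the path of~$i$ in at least a $1/R$ fraction of these routings. (It is empty if there are no such routings.) There are $n^{O(rL)}=2^{O(n^2L/\log n)}$ hints, and each table can be built by exhaustive search within the same bound.

It remains to find a good hint. Let $i_1,\dotsc,i_r$ be a uniformly random sequence of distinct pairs from~$T$. Let $N_j$ be the number of canonical routings of $\{i_1,\dotsc,i_r\}$ that agree with~$P^*$ on $i_1,\dotsc,i_j$. Then $N_0\ge N_1\ge\dotsb\ge N_r=1$, and $N_0\le2^{r\Lambda}$ by~\eqref{eq:count}. Hence $\mathbb E\log(N_{j-1}/N_j)\le\Lambda$ for some~$j$. Fix all entries of the sequence except~$i_j$ so that the conditional expectation is still at most~$\Lambda$.

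Take the hint formed by these $r-1$ entries and by the paths of~$P^*$ for $i_1,\dotsc,i_{j-1}$. Now $i_j$ is uniform on $T\setminus H$, and $N_j/N_{j-1}$ is exactly the fraction of the table for~$i_j$ in which $P^*_{i_j}$ occurs. By Markov's inequality, this fraction is below $1/R$ with probability at most $\Lambda/\log R\le\eps/L$. Since $|T|\le n^2$, the lemma follows.
\end{proof}

\subsection{The Algorithm}

\upperbound*

\begin{proof}
Let $K=\lceil\sqrt n\rceil$ and $M=\lceil n^2/K\rceil$. Split the pairs into $K$~blocks of size at most~$M$, and do the same with the edges. The algorithm goes through all choices of the following objects:
\begin{itemize}
\item a list assignment from Lemma~\ref{lem:lists};
\item a set~$J$ of pairs and a set~$F$ of edges, with $|J|,|F|\le3\eps n^2$, such that $J$ has a routing inside~$F$;
\item nonnegative integers $q_a\le M$ and $c_{ab}$, for $a,b\in[K]$, such that every row sum and every column sum of $(c_{ab})$ is at most~$LM$, and $\sum_{a,b}c_{ab}\le n^2$.
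\end{itemize}

For each choice, it builds an instance of constraint satisfaction. Let $Z_{ab}$ be the set of edges of block~$b$ that lie on a listed path of some pair of block~$a$. Skip the choice if $c_{ab}>|Z_{ab}|$ for some $a,b$. Otherwise, introduce a variable~$Y_{ab}$ ranging over the subsets of~$Z_{ab}$ of size~$c_{ab}$. There are $2K$ constraints:
\begin{itemize}
\item for each $a$: some $q_a$ pairs of block~$a$, none of them in~$J$, have a routing by listed paths inside $\bigcup_bY_{ab}$;
\item for each $b$: the sets $F,Y_{1b},\dotsc,Y_{Kb}$ are pairwise disjoint.
\end{itemize}
The algorithm tests satisfiability using Theorem~\ref{thm:csp}. It outputs the largest value of $|J|+\sum_aq_a$ over the satisfiable choices.

\paragraph{Correctness.}
A satisfying assignment gives a routing of $|J|+\sum_aq_a$ pairs, since the sets $F$ and~$Y_{ab}$ are pairwise disjoint. Conversely, take the good list assignment of Lemma~\ref{lem:lists}. Let $J$ consist of the pairs routed by~$P^*$ whose path is not on their list, and let $F$ be the union of these paths. By Theorem~\ref{thm:short} and Lemma~\ref{lem:lists},
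\[|J|\le|F|\le\eps n^2+L(r+\eps n^2/L)\le3\eps n^2\,.\]
Let $q_a$ be the number of other pairs of block~$a$ routed by~$P^*$. Let $Y_{ab}$ be the set of edges of block~$b$ on their paths, and let $c_{ab}=|Y_{ab}|$. This choice is tried, all constraints hold, and its value is the optimum.

\paragraph{Running time.}
Each constraint has width at most $B=2LM\log n=O(n^{3/2}\log^2n)$. Its truth table can be computed by exhaustive search in time $2^{O(n^{3/2}\log^2n)}$. Each variable occurs in two constraints, and $\sum_{a,b}|Z_{ab}|\le n^2RL$. So the total width is
\[2\sum_{a,b}\log\binom{|Z_{ab}|}{c_{ab}}\le2\log\binom{n^2RL}{\sum_{a,b}c_{ab}}\le2n^2\log(eRL)\,.\]
Denote the last expression by~$W$. Since $W/B\ge n^{1/3}$, Theorem~\ref{thm:csp} takes time
\[2^{O(n^2\log R/\sqrt{\log n})}=2^{O(\eps n^2\log\log n)}\,.\]
There are $2^{O(n^2L/\log n)}$ list assignments, $2^{O(\eps n^2\log(1/\eps))}$ candidates for $(J,F)$, and $2^{O(n\log n)}$ choices of the integers. Testing a candidate $(J,F)$ takes time $2^{O(\eps n^2)}$. The product of all these quantities is $2^{O(\eps n^2\log\log n)}$, as required.
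\end{proof}

\section{Impossibility of a Truly Subquadratic Exponent}

The standard reductions from \problem{$3$-SAT} produce sparse graphs with $\Omega(N)$ nodes. We fold such a graph onto about $\sqrt N$ nodes without merging any two arcs. Folding creates many new paths, and we must make sure that none of them connects a pair. To this end, we first lay the formula out on a grid of high dimension. We then fold the graph so that the endpoints of a pair determine a direction, and a path that ever deviates from this direction cannot arrive.

\lowerbound*

\begin{proof}
Let $d=\lceil\sqrt{\log N}\rceil$, $q=\lceil N^{1/(2d)}\rceil$, and $Q=\{0,\dotsc,q-1\}^{2d}$. Then $|Q|\ge N$ and $q^d\le2^d\sqrt N$. Call two points of~$Q$ \emph{close} if they differ in at most one coordinate.

\paragraph{Step 1: laying out the formula.}
Every permutation of~$Q$ is a product of $4d-1$ permutations, each of which moves every point to a close one, and such a product can be found in polynomial time~\cite{benes}. We recall why. A permutation of $A\times A'$ defines an $|A|$-regular bipartite multigraph on two copies of~$A'$. By K\H{o}nig's theorem, its edges can be properly colored by the elements of~$A$. Move each point to its color in the first coordinate, then correct the second coordinate, and then correct the first. Apply the same procedure recursively to the middle step.

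Place the clauses at distinct points of~$Q$. Replace each occurrence of a variable by a new variable, placed at the point of its clause. Each occurrence now has to be made equal to the next occurrence of the same original variable. Split these requirements into nine classes according to the positions of the two occurrences in their clauses. Each class is a partial injection on~$Q$; extend it to a permutation and factor it as above. A requirement thus gets a sequence of $4d$ points in which consecutive points are close. Put a new variable at each internal point of the sequence. Make consecutive variables equal by two binary clauses, placed at one of their two points.

The new formula is satisfiable if and only if the old one is. Every variable occurs at most five times, every clause is close to its variables, and every point carries $O(d)$ variables and clauses.

\paragraph{Step 2: a sparse instance.}
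We build a graph~$G_0$ whose nodes have depths $0,\dotsc,11$, with every arc increasing the depth by one. Every pair has its source at depth~$0$ and its sink at depth~$11$.

For a variable~$x$, create a pair $(s_x,t_x)$ joined by two internally disjoint paths, one for each of the literals $x$ and~$\neg x$. The $j$-th occurrence of~$x$ \emph{owns} the arc from depth $2j-1$ to depth~$2j$ on the path of the literal that occurs there. For a clause~$C$, create a pair $(s_C,t_C)$. For each occurrence in~$C$, add a new path from~$s_C$ to the tail of its arc, and a new path from the head of its arc to~$t_C$.

A path from~$s_x$ to~$t_x$ is one of the two literal paths; regard this literal as false. A path from~$s_C$ to~$t_C$ has to use an arc owned by an occurrence in~$C$, so in a routing the corresponding literal is true. Conversely, given a satisfying assignment, route each variable along its false literal and each clause through the arc of a true literal. Thus all pairs can be routed if and only if the formula is satisfiable.

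Give the nodes created for a variable or a clause the point of this variable or clause. Write the point of a node~$v$ as $z(v)=(x(v),y(v))$ with $x(v),y(v)\in\mathbb Z^d$. The two ends of every arc have close points. All in-degrees and out-degrees are at most three.

\paragraph{Step 3: folding.}
For a pair~$j$, let $V_j$ be the set of nodes reachable from~$s_j$, and number its elements $1,2,\dotsc$ This set has constant size and contains~$t_j$. Every node belongs to at least one and at most $O(1)$ of the sets~$V_j$. Greedily color the pairs with $O(d)$ colors so that $j\ne j'$ get different colors whenever $V_j\cap V_{j'}\neq\emptyset$ or $z(s_j)=z(s_{j'})$. For each~$j$, give every $v\in V_j$ the \emph{mark}
\[\bigl(\text{color of $j$},\ \ \text{number of $v$ in $V_j$},\ \ z(v)-z(s_j),\ \ \|y(s_j)\|_2^2\bigr)\,.\]
For a node~$v$ of depth~$i$, define
\[f(v)=\bigl(i,\ \ \text{the set of marks of $v$},\ \ x(v)+i\cdot y(v)\bigr)\,.\]
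Let $G$ have the nodes $f(v)$, the arcs $f(u)f(v)$ for all arcs $uv$ of~$G_0$, and the pairs $(f(s_j),f(t_j))$. It is a simple acyclic graph.

The vector $z(v)-z(s_j)$ has at most $11$ nonzero coordinates. So there are $(dq)^{O(1)}=2^{O(\sqrt{\log N})}$ possible marks, and, with a larger constant, the same bound holds for the sets of marks. The last component of~$f$ takes at most $(12q)^d\le24^d\sqrt N$ values. Hence $G$ has $\sqrt N\cdot2^{O(\sqrt{\log N})}$ nodes.

The following property is immediate from the definitions.
\begin{itemize}
\item[$(*)$] Let $f(v)=f(v')$, where $v\in V_j$ has depth~$i$. Then exactly one pair~$j'$ of the same color as~$j$ has $v'\in V_{j'}$. If $z(s_j)=(X,Y)$ and $z(s_{j'})=(X',Y')$, then $\|Y\|_2=\|Y'\|_2$ and $X+iY=X'+iY'$. Moreover, if $(X,Y)=(X',Y')$, then $j=j'$ and $v=v'$.
\end{itemize}

First, distinct arcs of~$G_0$ have distinct images. Suppose that $uv$ and $u'v'$ have the same image, and take~$j$ with $u\in V_j$. Let $j'$ be the pair given by~$(*)$ for $u$ and~$u'$. Then $v\in V_j$ and $v'\in V_{j'}$, so $(*)$ gives the same pair~$j'$ for $v$ and~$v'$. Thus $X+iY=X'+iY'$ for two consecutive values of~$i$. It follows that $(X,Y)=(X',Y')$, so $u=u'$ and $v=v'$.

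Second, every path in~$G$ from $f(s_j)$ to $f(t_j)$ is the image of a path from~$s_j$ to~$t_j$. Let its arcs be the images of $u_1v_1,\dotsc,u_{11}v_{11}$, and put $v_0=s_j$ and $j_0=j$. Apply~$(*)$ to $v_{i-1}$ and~$u_i$ for $i=1,\dotsc,11$. This gives pairs~$j_i$, all of the same color, with $u_i,v_i\in V_{j_i}$. Write $z(s_{j_i})=(X_i,Y_i)$. Then all $Y_i$ have the same norm, and
\[X_{i-1}+(i-1)Y_{i-1}=X_i+(i-1)Y_i\qquad(i=1,\dotsc,11)\,.\]
Applying~$(*)$ to $v_{11}$ and~$t_j$ gives $X_{11}+11Y_{11}=X_0+11Y_0$. Adding up these equations, we get $Y_1+\dotsb+Y_{11}=11Y_0$. Therefore,
\[\sum_{i=1}^{11}\|Y_i-Y_0\|_2^2=22\|Y_0\|_2^2-2\langle11Y_0,Y_0\rangle=0\,.\]
So $Y_i=Y_0$, and then $X_i=X_0$, for all~$i$. By the last part of~$(*)$, we have $v_{i-1}=u_i$ for all~$i$, and $v_{11}=t_j$.

By these two facts, all pairs can be routed in~$G$ if and only if they can be routed in~$G_0$. This proves the theorem for acyclic graphs.

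\paragraph{Step 4: undirected graphs.}
Let $G$ have $n$~nodes. We may assume that every node is the source of at most $n$~pairs and the sink of at most $n$~pairs, since otherwise the answer is negative. For a node~$v$, let
\[\sigma(v)=\deg^+(v)-\deg^-(v)-|\{\text{pairs with source }v\}|+|\{\text{pairs with sink }v\}|\,.\]
Then $|\sigma(v)|\le2n$ and $\sum_v\sigma(v)=0$. We extend the instance so that $\sigma$ vanishes everywhere.

Add nodes $a_i,b_i,g_i$ for $i\in[2n]$. Give each~$v$ with $\sigma(v)>0$ exactly $\sigma(v)$ arcs from the nodes~$a_i$, taking the indices~$i$ in cyclic order. In the same way, give each~$v$ with $\sigma(v)<0$ exactly $-\sigma(v)$ arcs to the nodes~$b_i$. This creates no parallel arcs. The nodes $a_i$ and~$b_i$ get the same degree, which is $\rho$ or $\rho-1$ for some fixed $\rho\le n$. If it is $\rho-1$, add the arc~$a_ib_i$. Finally, add nodes $c_1,\dotsc,c_\rho$, all arcs $b_ic_l$ and~$c_lg_i$, and $\rho$~copies of each pair $(a_i,g_i)$. The new graph is simple and acyclic, has at most $8n$ nodes, and has $\sigma\equiv0$.

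The answer does not change. A path for an old pair cannot visit a new node. Conversely, suppose that the old pairs are routed. The unused arcs are balanced at every old node. So, apart from the arcs at the nodes~$c_l$, they split into paths, with $\rho$ starting at each~$a_i$ and $\rho$ ending at each~$b_i$. These paths are the edges of a $\rho$-regular bipartite multigraph; color them properly with $\rho$~colors. Extend a path of color~$l$ from~$a_i$ to~$b_{i'}$ by the arcs $b_{i'}c_l$ and~$c_lg_i$. This routes the new pairs.

Now forget the directions. Order the nodes topologically: first the~$a_i$, then the old nodes by depth, then the $b_i$, the~$c_l$, and the~$g_i$. Every source precedes its sink. Since $\sigma\equiv0$, the number of edges leaving a prefix of this order equals the number of pairs with the source in the prefix and the sink outside it. Each such pair has to traverse one of these edges forwards. So, in any routing of all pairs, all these edges are traversed forwards. Every edge leaves some prefix, hence every routing of all pairs in the undirected graph is also a routing in the directed one.

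Finally, an algorithm with running time $2^{O(n^{2-\eps})}$ would solve \problem{$3$-SAT} in time $2^{N^{1-\eps/2+o(1)}}$, contrary to the Satisfiability Hypothesis.
\end{proof}

\end{document}
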